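\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float,algorithm,algorithmic}
\usepackage{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Gap}{Gap}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sx}{\sigma_X}
\newcommand{\sq}{\sigma_Q}
\newcommand{\sr}{\sigma_R}

\begin{document}
\title{Policy Gradient Methods in N-player General-sum Linear-quadratic Games: An Exact Criterion and Unconditional Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

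\begin{abstract}
We study policy gradient methods for finite-horizon N-player general-sum linear-quadratic games with a unique feedback Nash equilibrium. The natural policy gradient method converges from every initial policy if and only if an explicit spectral radius is less than one. This radius is the exact rate, and it does not depend on the noise. We show that no gradient method with coefficients fixed in advance converges linearly in all such games. We then remove every condition by adding one extrapolation per time step, which each player computes from her own gradients. The resulting method reaches the equilibrium exactly after finitely many iterations. If each player sees only her own realized cost, it finds an $\epsilon$-Nash equilibrium with probability $1-\beta$ in $O(\epsilon^{-1}\log(1/\beta))$ episodes, which is optimal in $\epsilon$ and $\beta$.
\end{abstract}

\section{Introduction}

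Linear-quadratic (LQ) games are a standard test case for multi-agent reinforcement learning. With one player, policy gradient methods find the optimal policy although the cost is not convex \cite{FGKM}. With several players and an infinite horizon, they can be repelled by the Nash equilibrium \cite{Maz}.

For a finite horizon, Hambly, Xu and Yang \cite{HXY} proved that the natural policy gradient method converges linearly when the noise covariance, the model parameters and the initial policy satisfy a system noise inequality. Zaman, Koppel, Lauri\`ere and Ba\c{s}ar \cite{ZKLB} weakened this hypothesis to a diagonal dominance condition, for a model-free method that treats the time steps in backward order. Both hypotheses limit how strongly the players interact. This leaves two questions. In which games does the natural policy gradient method converge? Can independent policy gradient learning find the equilibrium in \emph{every} game in which it is unique?

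\paragraph{Our Contributions.} We answer both questions. Let $T$ be the horizon, $k$ the total control dimension, and $\Phi_t^*$ the $k\times k$ matrix of the linear system that defines the equilibrium gains at time $t$.

Theorem \ref{thm:npg} shows that the natural policy gradient method with step size $\eta$ converges from every initial policy if and only if all the matrices $I-2\eta\Phi_t^*$ have spectral radius less than one. The largest of these radii is the exact linear rate. The criterion involves neither the noise nor the initial policy. For small $\eta$ it is implied by the hypothesis of \cite{HXY}, and it holds in every game with a scalar state. Theorem \ref{thm:vanilla} is a counterpart for the vanilla method.

The criterion can fail, and tuning does not repair this. Theorem \ref{thm:oblivious} gives a compact family of two-player games that defeats every gradient method whose coefficients are fixed in advance.

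Our main result is that adaptive coefficients do repair it. In Algorithm \ref{alg} each player takes ordinary gradient steps, which may diverge, and then forms an affine combination of her own iterates. With natural gradients the output is exactly the equilibrium after $2kT$ steps, for every game with a unique equilibrium, every initial policy and every step size (Theorem \ref{thm:exact}). The method is stable under gradient errors. It therefore works when each player observes only her own realized cost, with a sample complexity that is optimal in the accuracy and the confidence (Theorem \ref{thm:sample} and Proposition \ref{prop:lower}).

There are three limitations. The constants in Theorems \ref{thm:npg}, \ref{thm:vanilla} and \ref{thm:sample} are not explicit, and we do not claim that they are polynomial in the dimensions or the horizon. Algorithm \ref{alg} needs a common clock and a common bound on the dimension. Theorem \ref{thm:vanilla} uses larger step sizes at later times, and we do not know whether this is necessary.

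\paragraph{Comparison to the Literature on General-sum LQ Games.}
\begin{itemize}
\item \textbf{Convergence guarantees.} The closest results are \cite{HXY,ZKLB}; the latter also relaxes diagonal dominance by augmenting the costs. Recent guarantees for independent learning in other LQ models need pairwise symmetric interactions for exact convergence \cite{PZ}, or a contraction condition at the equilibrium \cite{CGZ}. Policy iteration \cite{GSKS} solves a linear system built from the data of all players, and the adaptive methods of \cite{CE} use derivatives of the other players' costs. We know of no earlier guarantee for independent policy gradient learning under uniqueness alone.
\item \textbf{Negative results.} Obstructions to uncoupled learning go back to \cite{HM}; see also \cite{APFS,TS}. Our lower bound uses residual polynomials, which were applied to games in \cite{ASMLG}. It allows arbitrary memory and time-varying, player-dependent coefficients.
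\item \textbf{Origin of the tools.} The backward sweep is taken from \cite{ZB,ZKLB}. Polynomial extrapolation of linear iterations is classical \cite{CJ}, and its regularized form is from \cite{SAB}. That one node of a linear iteration can compute its own limit from its own history is the idea behind finite-time consensus \cite{SH}. We apply these ideas to possibly divergent gradient play, and prove an error bound for a single player that needs no observability assumption (Lemma \ref{lem:extra}).
\end{itemize}

\paragraph{Organization and Notation.} Section \ref{sec:setup} describes the game. Sections \ref{sec:known} and \ref{sec:unknown} treat known and unknown parameters, and Section \ref{sec:example} works through an example. We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm and $\varrho(\cdot)$ for the spectral radius. A matrix is \emph{positive stable} if all its eigenvalues have positive real part. The constant $c$ may change from line to line.

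\section{N-player General-Sum Linear-quadratic Games}\label{sec:setup}

\subsection{Problem Set-up}

The model is that of \cite{HXY}. The state $x_t\in\R^d$ follows
\[
x_{t+1}=A_tx_t+\sum_{i=1}^NB_t^iu_t^i+w_t,\qquad t=0,\dots,T-1.
\]
Player $i$ uses the control $u_t^i=-K_t^ix_t\in\R^{k_i}$ and minimizes
\[
C^i(K)=\E\Big[\sum_{t=0}^{T}x_t^\top Q_t^ix_t+\sum_{t=0}^{T-1}(u_t^i)^\top R_t^iu_t^i\Big].
\]
Put $k=\sum_ik_i$ and $B_t=(B_t^1,\dots,B_t^N)$. We stack the gains at stage $t$ into $K_t\in\R^{k\times d}$ and write $K=(K_0,\dots,K_{T-1})$. For a matrix $X$ with $k$ rows, $X^i$ is the block of rows of player $i$. The gains after and before stage $t$ are denoted by $K_{>t}$ and $K_{<t}$.

\begin{Assumption}[Cost Parameters]\label{a1}
All $Q_t^i$ and $R_t^i$ are symmetric positive definite.
\end{Assumption}

\begin{Assumption}[Initial State and Noise]\label{a2}
The vectors $x_0,w_0,\dots,w_{T-1}$ are independent and Gaussian. The $w_t$ have mean zero and covariance $W\succ0$, and $\Sigma_0=\E[x_0x_0^\top]\succ0$.
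\end{Assumption}

With $L_t=A_t-B_tK_t$ and $P_T^i=Q_T^i$, define
\begin{align*}
P_t^i&=Q_t^i+(K_t^i)^\top R_t^iK_t^i+L_t^\top P_{t+1}^iL_t, &
\Sigma_{t+1}&=L_t\Sigma_tL_t^\top+W,\\
E_t^i&=R_t^iK_t^i-(B_t^i)^\top P_{t+1}^iL_t.
\end{align*}
We use two identities from \cite[Section 3.1]{HXY}. The first is $\nabla_{K_t^i}C^i(K)=2E_t^i\Sigma_t$. For the second, let $K'$ differ from $K$ only in the gains of player $i$, by $\Theta_t$ at stage $t$. Then
\begin{equation}\label{eq:diff}
C^i(K')-C^i(K)=\sum_{t=0}^{T-1}\Tr\Big[\Sigma_t(K')\Big(2\Theta_t^\top E_t^i+\Theta_t^\top\big(R_t^i+(B_t^i)^\top P_{t+1}^iB_t^i\big)\Theta_t\Big)\Big],
\end{equation}
with $E_t^i$ and $P_{t+1}^i$ evaluated at $K$. So the Nash equilibria in linear feedback policies are exactly the zeros of $E=(E_t^i)_{t,i}$. The equations $E=0$ are the coupled Riccati equations \cite{BO}.

\begin{Assumption}[Existence and Uniqueness]\label{a3}
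The map $E$ has exactly one zero $K^*$.
\end{Assumption}

These are the three standing assumptions of \cite{HXY}, and they hold throughout. A star marks a quantity evaluated at $K^*$. Let $\sq$ and $\sr$ be the smallest eigenvalues among all $Q_t^i$ and all $R_t^i$, and let $\sx$ be the smallest eigenvalue among $\Sigma_0$ and $W$. For every policy,
\begin{equation}\label{eq:basic}
\Sigma_t\succeq\sx I,\qquad C^i\ge\sq\sum_{t=0}^T\Tr\Sigma_t\ge\sq\sx,\qquad C^i\ge\Tr(P_t^i\Sigma_t)\ge\sx\|P_t^i\|.
\end{equation}
We measure accuracy by the error used in \cite{HXY} and by the Nash gap:
\[
\mathcal E(K)=\sum_i\big[C^i(K^i,K^{-i*})-C^i(K^*)\big],\qquad
\Gap(K)=\sum_i\Big[C^i(K)-\inf_{\tilde K^i}C^i(\tilde K^i,K^{-i})\Big].
\]

Let $\Phi_t\in\R^{k\times k}$ have blocks $\Phi_t^{ij}=\mathbf 1_{i=j}R_t^i+(B_t^i)^\top P_{t+1}^iB_t^j$, and let $Y_t^i=(B_t^i)^\top P_{t+1}^iA_t$. All our proofs rest on the triangular structure
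\begin{equation}\label{eq:tri}
E_t(K)=\Phi_t(K_{>t})\,K_t-Y_t(K_{>t}),\qquad \Sigma_t=\Sigma_t(K_{<t}),
\end{equation}
in which $\Phi_t$, $Y_t$ and $\Sigma_t$ are polynomials in the arguments shown.

\section{The Natural Policy Gradient Method with Known Parameters}\label{sec:known}

Player $i$ has a symmetric positive definite step-size matrix $D^i$, and $D=\diag(D^1,\dots,D^N)$. The choice in \cite{HXY} is $D=\eta I$. The natural gradient of player $i$ is $(\nabla_{K_t^i}C^i)\Sigma_t^{-1}=2E_t^i$, so the method reads
\begin{equation}\label{eq:npg}
K_t^{(m+1)}=K_t^{(m)}-2DE_t(K^{(m)}),\qquad t=0,\dots,T-1.
\end{equation}
Neither $\Sigma_0$ nor $W$ appears in $E$. The iterates, and hence their convergence, are therefore unaffected by the noise. Define
\[
G_t=I-2D\Phi_t^*,\qquad r=\max_t\varrho(G_t).
\]

\begin{Theorem}[Exact Criterion for Global Convergence]\label{thm:npg}
The iteration \eqref{eq:npg} converges to $K^*$ from every initial policy if and only if $r<1$. More precisely:
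\begin{enumerate}
\item If $r<\theta<1$, then for each bounded set of initial policies there is a constant $c$ such that
\[
|K^{(m)}-K^*|^2+\mathcal E(K^{(m)})+\Gap(K^{(m)})\le c\,\theta^{2m}\qquad\text{for all }m.
\]
\item There are initial policies arbitrarily close to $K^*$ for which $|K^{(m)}-K^*|\ge c\,r^m$ for all $m$, with $c>0$.
\item If $r>1$ and all $G_t$ are invertible, the iterates fail to converge for almost every initial policy.
\end{enumerate}
\end{Theorem}

For $D=\eta I$, the condition $r<1$ says that
\begin{equation}\label{eq:range}
\eta<\frac{\operatorname{Re}\mu}{|\mu|^2}\qquad\text{for every eigenvalue $\mu$ of every }\Phi_t^*.
\end{equation}
A convergent step size thus exists exactly when all $\Phi_t^*$ are positive stable.

To compare with \cite{HXY}, put $\bar C=\max_iC^i(K^*)$ and $\gamma_B=\max_{t,i}\|B_t^i\|$. The system noise assumption there is
\begin{equation}\label{eq:noise}
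\frac{\sx^5}{\|\sum_{t=0}^T\Sigma_t^*\|}>20(N-1)^2T^2d\,\frac{\gamma_B^4(\bar C+\psi)^4}{\sq^2\sr^2}\Big(\frac{\bar\rho^{2T}-1}{\bar\rho^2-1}\Big)^2,
\end{equation}
where $\psi\ge0$ and $\bar\rho>1$ depend on the initial policy.

\begin{Proposition}\label{prop:classes}
All $\Phi_t^*$ are positive stable in each of the following cases.
\begin{enumerate}
\item Inequality \eqref{eq:noise} holds for some initial policy. In this case $r^2\le1-2\eta\sr$ for $D=\eta I$ and $\eta\le\sr/(4\max_t\|\Phi_t^*\|^2)$.
\item The state is scalar. In this case Assumption \ref{a3} is automatic.
\item There are two players with scalar controls, and $\det\Phi_t^*>0$ for all $t$.
\end{enumerate}
\end{Proposition}

The contraction factor for $\mathcal E$ in \cite{HXY} is $1-\widehat\alpha\eta$, with $\widehat\alpha\le\sx\sr/\|\sum_t\Sigma_t^*\|\le\sr/(T+1)$. So even under \eqref{eq:noise}, Theorem \ref{thm:npg} improves the asymptotic exponent by a factor of order $T$.

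\paragraph{Vanilla Policy Gradient Method.} With a factor $\eta_t>0$ for stage $t$, the vanilla method is
\begin{equation}\label{eq:van}
K_t^{(m+1)}=K_t^{(m)}-2\eta_tD\,E_t(K^{(m)})\,\Sigma_t(K^{(m)}).
\end{equation}

\begin{Theorem}[Criterion for the Vanilla Method]\label{thm:vanilla}
Suppose that all $D\Phi_t^*$ are positive stable. For each bounded set of initial policies there are $\kappa>1$ and $\eta_0,\alpha,c>0$ such that, for $\eta_t=\eta\kappa^t$ with $0<\eta\le\eta_0$,
\[
|K^{(m)}-K^*|^2\le c\,(1-\alpha\eta)^m .
\]
If some $D\Phi_t^*$ is not positive stable, then $K^*$ is an unstable fixed point of \eqref{eq:van} for all $\eta_t>0$ and all $\Sigma_0,W$.
\end{Theorem}

The proof is in Appendix \ref{app}. We note that the hypothesis for the vanilla method in the arXiv version of \cite{HXY} implies $\sx^2>5(\bar C/\sq)^2$. By \eqref{eq:basic}, no game satisfies it.

\paragraph{Methods with Fixed Coefficients.} Consider one-stage games, and let $g^i$ be the natural or the vanilla gradient of player $i$. A method is \emph{oblivious} on a family of games if
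\begin{equation}\label{eq:obl}
K^{i,(m+1)}=K^{i,(0)}-\sum_{l=0}^mb^i_{m,l}\,g^i(K^{(l)}),
\end{equation}
where $K^{(0)}$ and the real numbers $b^i_{m,l}$ are the same throughout the family. This covers step-size schedules of either sign, separate time scales, momentum, averaging, and optimistic and extragradient steps.

\begin{Theorem}[No Oblivious Method Suffices]\label{thm:oblivious}
For any $\Sigma_0,W\succ0$ in dimension $d=4$, there is a continuous family of two-player one-stage games, indexed by the unit circle and satisfying Assumptions \ref{a1}--\ref{a3}, on which every oblivious method fails as follows.
\begin{enumerate}
\item For each $m$, some game of the family has $|K^{(m)}-K^*|\ge1/2$.
\item For a set of indices of positive measure, $\limsup_m|K^{(m)}-K^*|^{1/m}\ge1$.
\end{enumerate}
\end{Theorem}

\paragraph{Policy Gradient with Extrapolation.} In Algorithm \ref{alg} the coefficients depend on what each player has seen. Player $i$ uses only her own iterates and gradients. Different players may choose different weights.

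\begin{algorithm}[H]
\caption{\textbf{Policy Gradient Method with Individual Extrapolation}}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input}: initial policy $K$, step sizes $D^i$, window $n$, regularization $\lambda\ge0$.
\FOR{$t=T-1,\dots,0$}
\STATE Set $X_0=K_t$. Keep the gains of the other stages fixed.
\FOR{$m=0,\dots,2n-1$}
\STATE Each player $i$ obtains her stage-$t$ gradient $g_m^i$ at the policy with stage-$t$ gain $X_m$.
\STATE She sets $V_m^i=D^ig_m^i$ and $X_{m+1}^i=X_m^i-V_m^i$.
\ENDFOR
\STATE Each player $i$ chooses $a\in\R^{n+1}$ with $\sum_{l=0}^na_l=1$ to minimize
\begin{equation}\label{eq:ls}
\sum_{j=0}^{n-1}\Big|\sum_{l=0}^na_lV_{j+l}^i\Big|^2+\lambda^2|a|^2 .
\end{equation}
\STATE She sets $K_t^i=\sum_{l=0}^na_lX_l^i$.
\ENDFOR
\STATE Return $\widehat K=K$.
\end{algorithmic}
\end{algorithm}

\begin{Theorem}[Unconditional Convergence]\label{thm:exact}
Run Algorithm \ref{alg} with $\lambda=0$, using either exact natural gradients and $n\ge k$, or exact vanilla gradients and $n\ge kd$. For every game satisfying Assumptions \ref{a1}--\ref{a3}, every initial policy and every $D$, the output after the $2nT$ gradient steps is $\widehat K=K^*$.
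\end{Theorem}

\subsection{Regularity of the LQ Game}

Invertibility of the $\Phi_t^*$ is a familiar sufficient condition for uniqueness \cite{BO}. We need the converse.

\begin{Lemma}\label{lem:inv}
Every $\Phi_t^*$ is invertible.
\end{Lemma}
\begin{proof}
Otherwise let $t$ be the smallest index with $\Phi_t^*$ singular. Keep $K^*_{>t}$, and add to $K_t^*$ a small nonzero matrix whose columns lie in $\ker\Phi_t^*$. By \eqref{eq:tri}, $E_s=0$ for all $s\ge t$. For $s=t-1,\dots,0$ in turn, put $K_s=\Phi_s(K_{>s})^{-1}Y_s(K_{>s})$. If the perturbation is small enough, then by continuity each inverse exists and each $K_s$ is close to $K_s^*$. This gives a second zero of $E$, contrary to Assumption \ref{a3}.
\end{proof}

\begin{Lemma}\label{lem:gap}
We have $\mathcal E(K)\ge\sx\sr|K-K^*|^2$ for all $K$. On each bounded set, $\mathcal E(K)+\Gap(K)\le c|K-K^*|^2$.
\end{Lemma}
\begin{proof}
The lower bound is \eqref{eq:diff} at the base point $K^*$, where $E=0$. For the upper bound, it suffices to consider deviations $K'$ of player $i$ with $C^i(K')\le C^i(K)$. By \eqref{eq:basic} these satisfy $\|\Sigma_t(K')\|\le C^i(K)/\sq$. Completing the square in \eqref{eq:diff} gives
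\[
C^i(K)-C^i(K')\le\frac{C^i(K)}{\sq\sr}\sum_t|E_t^i(K)|^2 .
\]
Since $E$ is a polynomial that vanishes at $K^*$, this bounds $\Gap$. The same inequality at the policy $(K^i,K^{-i*})$ bounds the $i$th term of $\mathcal E$.
\end{proof}

\subsection{Convergence Analysis of the Natural Policy Gradient Method}

\begin{proof}[Proof of Theorem \ref{thm:npg}]
Put $\Delta_t^{(m)}=K_t^{(m)}-K_t^*$. By \eqref{eq:tri},
\begin{equation}\label{eq:err}
\Delta_t^{(m+1)}=(G_t+M_m)\Delta_t^{(m)}+f_m,
\end{equation}
where
\[
M_m=-2D\big(\Phi_t(K_{>t}^{(m)})-\Phi_t^*\big),\qquad f_m=-2D\big(\Phi_t(K_{>t}^{(m)})K_t^*-Y_t(K_{>t}^{(m)})\big).
\]
Both are polynomials in $K_{>t}^{(m)}$ that vanish at $K^*_{>t}$. They are zero when $t=T-1$.

\emph{Step 1: the upper bound.} We show by backward induction on $t$ that, for every $\theta\in(r,1)$, we have $|\Delta_t^{(m)}|\le c\theta^m$ uniformly on the bounded set. Fix $\theta$ and choose $\theta_1\in(r,\theta)$. The hypothesis for the later stages, applied with $\theta_1$, gives $\|M_m\|+|f_m|\le c\theta_1^m$.

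Since $\varrho(G_t)<\theta$, the formula $|X|_t=\sup_{j\ge0}\theta^{-j}|G_t^jX|$ defines a norm, and $|G_tX|_t\le\theta|X|_t$. Let $y_m=\theta^{-m}|\Delta_t^{(m)}|_t$. By \eqref{eq:err} and the equivalence of norms,
\[
y_{m+1}\le(1+c\theta_1^m)y_m+c(\theta_1/\theta)^m,
\qquad\text{so}\qquad
1+y_{m+1}\le\big(1+c(\theta_1/\theta)^m\big)(1+y_m).
\]
The product of these factors converges, so $y_m$ is bounded. This completes the induction, and Lemma \ref{lem:gap} gives part 1.

\emph{Step 2: the lower bound.} Choose $t$ and a complex row vector $v\neq0$ with $vG_t=\mu v$ and $|\mu|=r$. Start from $K^*$ changed only at stage $t$, by a real matrix with $v\Delta_t^{(0)}\ne0$. The later stages never move, so $M_m=0$ and $f_m=0$. Hence $v\Delta_t^{(m)}=\mu^mv\Delta_t^{(0)}$. This proves part 2, and with part 1 it proves the equivalence.

\emph{Step 3: almost every initial policy.} We follow the stable manifold argument of \cite{LSJR,Maz}. The update \eqref{eq:npg} is a polynomial map $F$. Its Jacobian at $K^*$ is block triangular, with diagonal blocks $X\mapsto G_tX$. Under the hypotheses of part 3 it is invertible and has an eigenvalue outside the closed unit disc. By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, the points whose forward orbit stays in a small neighbourhood of $K^*$ lie in a $C^1$ submanifold $\mathcal M$ of positive codimension.

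The polynomial $\det F'$ is not identically zero. So $F$ is a local diffeomorphism outside a null set, and preimages of null sets are null. A convergent orbit has a zero of $E$ as its limit, so it converges to $K^*$. It therefore starts in the null set $\bigcup_mF^{-m}(\mathcal M)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classes}]
1. In \eqref{eq:noise}, drop $\psi$ and the factors $T^2$, $d$ and $\big((\bar\rho^{2T}-1)/(\bar\rho^2-1)\big)^2$, which are at least one. Using $\|\sum_t\Sigma_t^*\|\ge\sx$ and $\bar C\ge\sq\sx$, we obtain
\[
(N-1)\gamma_B^2\bar C/\sx<\sr/\sqrt{20}<\sr/4.
\]
By \eqref{eq:basic}, each off-diagonal block of $\Phi_t^*$ has norm at most $\gamma_B^2\bar C/\sx$. The off-diagonal part of $\Phi_t^*$ thus has norm at most $\sr/4$. The diagonal blocks are at least $\sr I$, so every eigenvalue has $\operatorname{Re}\mu\ge3\sr/4$. For the stated $\eta$,
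\[
|1-2\eta\mu|^2\le1-3\eta\sr+4\eta^2\|\Phi_t^*\|^2\le1-2\eta\sr.
\]

2. For $d=1$ each $P_{t+1}^i$ is a positive number, and for every policy
\[
\Phi_t=\diag\big(P_{t+1}^iI_{k_i}\big)\Big(\diag\big(R_t^i/P_{t+1}^i\big)+B_t^\top B_t\Big).
\]
A product of two symmetric positive definite matrices has positive eigenvalues. In particular $\Phi_t$ is always invertible, and \eqref{eq:tri} has a unique zero by backward substitution.

3. A real $2\times2$ matrix with positive trace and determinant is positive stable.
\end{proof}

\subsection{The Lower Bound for Oblivious Methods}

\begin{proof}[Proof of Theorem \ref{thm:oblivious}]
For $\zeta\in\mathbb C$, let $[\zeta]$ be the real $2\times2$ matrix of multiplication by $\zeta$. For $|z|=1$, take $k_1=k_2=2$, $A_0=B_0=Q_0^i=I_4$, $R_0^i=I_2$ and
\[
Q_1^1=\begin{pmatrix}I_2&2I_2\\2I_2&17I_2\end{pmatrix},\qquad
Q_1^2=\begin{pmatrix}17I_2&[2-2z]^\top\\ [2-2z]&I_2\end{pmatrix}.
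\]
These are positive definite because $|2-2z|^2\le16$. Identify each column of a $4\times4$ real matrix with a vector of $\mathbb C^2$, with one coordinate for each player. Then $\Phi_0$ acts on columns as a complex matrix:
\[
\Phi_0=2\begin{pmatrix}1&1\\1-z&1\end{pmatrix},\qquad
\Phi_0^{-1}=\frac1{2z}\begin{pmatrix}1&-1\\z-1&1\end{pmatrix}.
\]
Also $Y_0=\Phi_0-I_4$. So the equilibrium is unique and equals $I_4-\Phi_0^{-1}$. The first complex coordinate of its first column is $1-1/(2z)$.

The natural gradient is $2(\Phi_0K-Y_0)$, and the vanilla gradient consists of fixed real linear combinations of its columns. By induction on \eqref{eq:obl}, each complex entry of $K^{(m)}$ is a polynomial in $z$ of degree at most $m$. Hence
\[
p_m(z)=2z\,\big(K^{(m)}-K^*\big)_{11}
\]
is a polynomial of degree at most $m+1$ with $p_m(0)=1$. On the circle, $|K^{(m)}-K^*|\ge|p_m(z)|/2$. Jensen's formula gives
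\begin{equation}\label{eq:jensen}
\int_{|z|=1}\log|p_m(z)|\,|dz|\ge0,
\end{equation}
which proves part 1.

If part 2 fails, then $\limsup_m m^{-1}\log|p_m|<0$ almost everywhere on the circle. For some $c$, the compact set $\Gamma=\{|z|=1:\sup_m|p_m(z)|\le c\}$ then has positive length, and hence positive capacity. By Bernstein's lemma \cite[Theorem 5.5.7]{Ran}, there is $b\ge1$ such that every polynomial $p$ satisfies $\max_{|z|=1}|p|\le b^{\deg p}\max_\Gamma|p|$. So the functions $m^{-1}\log|p_m|$ are uniformly bounded above on the circle. Fatou's lemma gives $\limsup_m m^{-1}\int\log|p_m|\,|dz|<0$, contradicting \eqref{eq:jensen}.
\end{proof}

\subsection{Perturbation Analysis of the Extrapolation Step}

A player cannot in general identify the joint iteration from her own rows. The next lemma shows that she can nevertheless recover her rows of its fixed point, and that the recovery is stable.

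\begin{Lemma}[Individual Extrapolation]\label{lem:extra}
Let $\G$ be a linear operator on $\R^{k\times d}$. Suppose $\chi(\G)=0$ for a real polynomial $\chi$ of degree at most $n$ with $\chi(1)=1$. Suppose also that
\[
X_{m+1}-\bar X=\G(X_m-\bar X)+\xi_m,\qquad|\xi_m|\le\delta,\qquad 0\le m<2n.
\]
Put $V_m=X_m-X_{m+1}$. Let $a$ be any minimizer of \eqref{eq:ls} for player $i$ subject to $\sum_la_l=1$, and put $\widehat X^i=\sum_la_lX_l^i$.
\begin{enumerate}
\item If $\delta=\lambda=0$, then $\widehat X^i=\bar X^i$.
\item If $\lambda>0$, then $|\widehat X^i-\bar X^i|\le c(\lambda+\delta)^2/\lambda$.
\end{enumerate}
The constant $c$ depends only on $n$ and on upper bounds for $\|\G\|$ and the coefficients of $\chi$.
\end{Lemma}

\begin{proof}
Let $Z=X_0-\bar X$. Then $|X_m-\bar X-\G^mZ|\le c\delta$ for $m\le2n$. Identify a vector $a$ with the polynomial $a(s)=\sum_la_ls^l$. For every $a$ with $a(1)=1$ and every $0\le j<n$,
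\begin{align}
\Big|\sum_la_lV_{j+l}-\G^j(I-\G)a(\G)Z\Big|&\le c\delta|a|,\label{eq:e1}\\
\Big|\sum_la_lX_l-\bar X-a(\G)Z\Big|&\le c\delta|a|.\label{eq:e2}
\end{align}

\emph{Step 1: the residuals are small.} The polynomial $\chi$ is feasible. By \eqref{eq:e1}, its objective value in \eqref{eq:ls} is at most $c(\lambda+\delta)^2$. A minimizer $a$ therefore satisfies
\begin{equation}\label{eq:e3}
\Big|\sum_la_lV_{j+l}^i\Big|\le c(\lambda+\delta)\quad(0\le j<n),\qquad\lambda|a|\le c(\lambda+\delta).
\end{equation}

\emph{Step 2: the residuals control the error.} Write $1-\chi(s)=(1-s)\sum_{j=0}^{n-1}q_js^j$. The $q_j$ are partial sums of the coefficients of $\chi$. Since $\chi(\G)=0$,
\[
a(\G)Z=\sum_{j=0}^{n-1}q_j\,\G^j(I-\G)a(\G)Z .
\]
The $q_j$ are scalars, so we may restrict this identity to the rows of player $i$. By \eqref{eq:e1} and \eqref{eq:e3}, those rows of the $j$th term have norm at most $c(\lambda+\delta+\delta|a|)$. With \eqref{eq:e2}, we get
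\[
|\widehat X^i-\bar X^i|\le c(\lambda+\delta+\delta|a|).
\]
This is zero if $\delta=\lambda=0$. If $\lambda>0$, insert the bound on $|a|$ from \eqref{eq:e3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Suppose that $K_{>t}=K_{>t}^*$ when stage $t$ begins. By \eqref{eq:tri}, the inner loop satisfies $X_{m+1}-K_t^*=\G(X_m-K_t^*)$, where
\[
\G X=X-2D\Phi_t^*X\quad\text{(natural)},\qquad \G X=X-2D\Phi_t^*X\Sigma_t\quad\text{(vanilla)}.
\]
The matrix $\Sigma_t\succ0$ is constant during the loop, because the earlier gains are fixed. By Lemma \ref{lem:inv}, $1$ is not an eigenvalue of $\G$.

In the natural case let $\chi$ be the characteristic polynomial of the $k\times k$ matrix $G_t$. In the vanilla case let it be that of $\G$, which has degree $kd$. Normalize it so that $\chi(1)=1$. By Cayley--Hamilton and Lemma \ref{lem:extra}, every player sets $K_t^i=K_t^{i*}$. Backward induction finishes the proof.
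\end{proof}

\begin{Remark}
Two variants are available with exact natural gradients.

First, all stages may take the step \eqref{eq:npg} in every inner iteration. Stages after $t$ have zero gradient, and stages before $t$ do not enter $E_t$. The method is then the algorithm of \cite{HXY} with one extrapolation after every $2n$ iterations.

Second, suppose player $i$ uses $D^i=\eta(R_t^i)^{-1}$ at stage $t$, with a common $\eta>0$. Then $D\Phi_t^*-\eta I$ factors through $B_t$ and has rank at most $d$. The minimal polynomial of $G_t$ has degree at most $d+1$, so $n=d+1$ suffices. The number of gradient steps is then $2(d+1)T$, whatever the number of players.
\end{Remark}

\section{The Policy Gradient Method with Unknown Parameters}\label{sec:unknown}

Now player $i$ knows none of the model matrices. After an episode she observes only her realized total cost $J^i$. We run Algorithm \ref{alg} with a simultaneous perturbation estimate \cite{Spall} of the vanilla gradient.

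Each inner step uses $S$ independent episodes. In episode $l$, each player independently draws a matrix $U^{i,l}\in\{-1,1\}^{k_i\times d}$ of independent uniform signs, and uses the gain $X_m^i+U^{i,l}$ at stage $t$. She then sets
\begin{equation}\label{eq:est}
g_m^i=\frac1S\sum_{l=1}^SJ^{i,l}\,U^{i,l}.
\end{equation}
All players explore in the same episodes, and they exchange no messages.

\begin{Theorem}[Unconditional Sample Complexity]\label{thm:sample}
Fix a game satisfying Assumptions \ref{a1}--\ref{a3}, an initial policy, step sizes $D$ and a window $n\ge kd$. There are $c,\lambda_0>0$ with the following property. Let $0<\beta\le1/2$, and suppose $\lambda:=\sqrt{\log(1/\beta)/S}\le\lambda_0$. Then, with probability at least $1-\beta$, Algorithm \ref{alg} with the estimates \eqref{eq:est} returns a policy satisfying
\[
|\widehat K-K^*|^2+\mathcal E(\widehat K)+\Gap(\widehat K)\le\frac{c\log(1/\beta)}{S}.
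\]
It uses $2nTS$ episodes. Thus $O(\epsilon^{-1}\log(1/\beta))$ episodes give $\Gap(\widehat K)\le\epsilon$ as $\epsilon\to0$. The constants are uniform over compact sets of such games with fixed dimensions.
\end{Theorem}

\begin{proof}
\emph{Step 1: the estimate is unbiased.} With the other stages fixed, $C^i$ is the sum of $\Tr(P_t^i\Sigma_t)$ and a term independent of $K_t$. It is therefore a quadratic polynomial in the joint gain $K_t$. The stacked sign matrix $U$ has identity covariance, and its moments of orders one and three vanish. Hence
\[
\E[J^iU^i]=\E[C^i(X_m+U)U^i]=\nabla_{K_t^i}C^i(X_m).
\]

\emph{Step 2: a bounded region.} By Lemma \ref{lem:inv}, there is $\rho>0$ such that, for every $t$, the matrix $\Phi_t(K_{>t})$ is invertible on the ball $|K_{>t}-K_{>t}^*|\le\rho$. Suppose that the gains $\widehat K_{>t}$ already computed lie in this ball. The inner loop at stage $t$ then has the form in Lemma \ref{lem:extra}, with
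\[
\bar X=\Phi_t(\widehat K_{>t})^{-1}Y_t(\widehat K_{>t}),\qquad \G X=X-2D\Phi_t(\widehat K_{>t})X\Sigma_t ,
\]
and with $\xi_m$ equal to $-D$ times the gradient error. Here $\Sigma_t$ is determined by the initial policy.

By compactness, $\bar X$, $\G$ and the normalized characteristic polynomial of $\G$ are uniformly bounded. Since $\bar X$ is a smooth function on the ball,
\begin{equation}\label{eq:lip}
|\bar X-K_t^*|\le c\,|\widehat K_{>t}-K_{>t}^*|.
\end{equation}
As long as the gradient errors have norm at most one, all policies played in this loop lie in a fixed bounded set $\mathcal B$, independent of $S$ and $\beta$.

\emph{Step 3: concentration.} For policies in $\mathcal B$, each entry of $J^iU^i$ is bounded in absolute value by $c(|x_0|^2+\sum_t|w_t|^2)$. These entries are therefore uniformly sub-exponential. Apply Bernstein's inequality for sub-exponential variables \cite[Section 2.8]{Ver} to each of the $kd$ entries. Conditionally on the past, the joint gradient error exceeds $s\in(0,1]$ with probability at most $2kd\exp(-c_1Ss^2)$, for some $c_1>0$.

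Take $s=c_2\lambda$, so that this bound is $2kd\,\beta^{c_1c_2^2}$. Choose $c_2$ so large that it is at most $\beta/(2nT)$ for all $\beta\le1/2$, and require $c_2\lambda_0\le1$. Call an inner step \emph{good} if its gradient error is at most $c_2\lambda$.

\emph{Step 4: backward induction.} Suppose that $\widehat K_{>t}$ lies in the ball and that all steps of stage $t$ are good. Lemma \ref{lem:extra} with $\delta=\|D\|c_2\lambda$, together with \eqref{eq:lip}, gives
\[
|\widehat K_t-K_t^*|\le c\lambda+c\,|\widehat K_{>t}-K_{>t}^*|.
\]
Iterating at most $T$ times bounds the joint error of all completed stages by $c_3\lambda$, for a constant $c_3$. Require also $c_3\lambda_0\le\rho$.

Then, as long as all previous steps were good, the hypothesis of Step 2 holds. So the next step fails to be good with conditional probability at most $\beta/(2nT)$. All $2nT$ steps are thus good with probability at least $1-\beta$. On that event $|\widehat K-K^*|\le c_3\lambda$, and Lemma \ref{lem:gap} gives the stated bound.

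Finally, by Lemma \ref{lem:inv} and backward substitution, $K^*$ and the $(\Phi_t^*)^{-1}$ depend continuously on the game. All the constants above can therefore be chosen uniformly on compact sets.
\end{proof}

The dependence on $\epsilon$ and $\beta$ cannot be improved, even for one player who observes the states.

\begin{Proposition}\label{prop:lower}
Consider the scalar one-player, one-stage games with $x_1=Ax_0+u_0+w_0$, $|A|\le1$, unit cost weights and standard normal $x_0,w_0$. Let $0<\epsilon\le1/4$. Suppose that a learner uses $M$ episodes and, for every such $A$, returns $\widehat K$ with $\Gap(\widehat K)\le\epsilon$ with probability at least $1-\beta$. Then $M\ge(8\epsilon)^{-1}\log(1/(4\beta))$.
\end{Proposition}
\begin{proof}
Here $\Gap(K)=2(K-A/2)^2$. For $A=2\sqrt\epsilon$ and $A=-2\sqrt\epsilon$, the sets of acceptable outputs are disjoint. Whatever control is used, each episode adds $\E[(4\sqrt\epsilon\,x_0)^2]/2=8\epsilon$ to the relative entropy between the two laws of the observations. The Bretagnolle--Huber inequality \cite[Theorem 14.2]{LS} says that the two error probabilities sum to at least $\frac12e^{-8\epsilon M}$. Hence $2\beta\ge\frac12e^{-8\epsilon M}$.
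\end{proof}

\section{A Worked Example}\label{sec:example}

\paragraph{Set-up.} Take two players with scalar controls, $T=1$, $d=2$, $A_0=B_0=Q_0^i=I_2$, $R_0^i=1$ and
\[
Q_1^1=\begin{pmatrix}1&3\\3&10\end{pmatrix},\qquad Q_1^2=\begin{pmatrix}10&3\\3&1\end{pmatrix}.
\]
Then
\[
\Phi_0=\begin{pmatrix}2&3\\3&2\end{pmatrix},\qquad K^*=I-\Phi_0^{-1}=\frac15\begin{pmatrix}7&-3\\-3&7\end{pmatrix}.
\]

\paragraph{Failure of the Plain Methods.} For every $D$ we have $\det(D\Phi_0)<0$, so $D\Phi_0$ has a negative eigenvalue. The equilibrium is therefore unstable for both the natural and the vanilla method, for all step sizes and all noise covariances.

\paragraph{Convergence with Extrapolation.} Run Algorithm \ref{alg} with natural gradients, $D=\frac12I$, $n=2$, $\lambda=0$ and $X_0=0$. The iterates of player 1 are
\[
(0,0),\quad(1,3),\quad(-9,-3),\quad(19,33),\quad(-117,-87).
\]
The weights $a=\frac15(8,-2,-1)$ make \eqref{eq:ls} vanish. Her output is $\frac15\big(-2(1,3)-(-9,-3)\big)=\frac15(7,-3)$, which is her equilibrium gain. Player 2 is symmetric.

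\appendix
\section{The One-step Contraction for the Vanilla Policy Gradient Method}\label{app}

\begin{proof}[Proof of Theorem \ref{thm:vanilla}]
\emph{Step 1: a Lyapunov function.} Since $D\Phi_t^*$ is positive stable, there is a symmetric $H_t\succ0$ with $H_tD\Phi_t^*+(D\Phi_t^*)^\top H_t=I$. Put $\Delta_t=K_t-K_t^*$ and
\[
\mathcal V(K)=\sum_t\Tr(\Delta_t^\top H_t\Delta_t).
\]
Fix a sublevel set $\mathcal S$ of $\mathcal V$ that contains the initial policies. It is compact. By \eqref{eq:tri} and \eqref{eq:basic}, on $\mathcal S$ we have
\[
|E_t(K)-\Phi_t^*\Delta_t|\le c\sum_{s>t}|\Delta_s|,\qquad \sx I\preceq\Sigma_t\preceq cI.
\]
Because $\Sigma_t$ is symmetric,
\[
2\Tr(\Delta_t^\top H_tD\Phi_t^*\Delta_t\Sigma_t)=\Tr(\Delta_t^\top\Delta_t\Sigma_t)\ge\sx|\Delta_t|^2 .
\]

\emph{Step 2: one iteration.} Let $K\in\mathcal S$, and let $K'$ be the next iterate. The $t$th term of $\mathcal V$ increases by at most
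\begin{align*}
&-2\eta_t\sx|\Delta_t|^2+c\eta_t|\Delta_t|\sum_{s>t}|\Delta_s|+c\eta_t^2|\Delta|^2\\
&\qquad\le-\eta_t\sx|\Delta_t|^2+c_1\eta_t\sum_{s>t}|\Delta_s|^2+c_1\eta_t^2|\Delta|^2,
\end{align*}
where $c_1>0$ does not depend on the $\eta_t$. Take $\kappa=1+2c_1/\sx$ and $\eta_t=\eta\kappa^t$. Then $c_1\sum_{t<s}\eta_t\le\sx\eta_s/2$ for every $s$. Summing over $t$ gives
\[
\mathcal V(K')-\mathcal V(K)\le-\big(\tfrac12\sx\eta-c_1T\kappa^{2T}\eta^2\big)|\Delta|^2\le-\tfrac14\sx\eta|\Delta|^2
\]
for $\eta\le\eta_0:=\sx/(4c_1T\kappa^{2T})$. Hence $K'\in\mathcal S$ and $\mathcal V(K')\le(1-\alpha\eta)\mathcal V(K)$, with $\alpha=\sx/(4\max_t\|H_t\|)$. Iterating proves the first assertion.

\emph{Step 3: instability.} Since $E(K^*)=0$, the derivative of $\Sigma_t$ does not contribute to the Jacobian of \eqref{eq:van} at $K^*$. This Jacobian is therefore block triangular, with diagonal blocks $X\mapsto X-2\eta_tD\Phi_t^*X\Sigma_t^*$. Its eigenvalues are $1-2\eta_t\mu\sigma$, where $\mu$ is an eigenvalue of $D\Phi_t^*$ and $\sigma>0$ is an eigenvalue of $\Sigma_t^*$. By Lemma \ref{lem:inv}, $\mu\ne0$. If $\operatorname{Re}\mu\le0$, then $|1-2\eta_t\mu\sigma|>1$, and the fixed point is unstable.
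\end{proof}

\end{document}
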